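\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sp}{Sp}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Closed ideals with uncountable hull in Beurling algebras\\
and the conjecture of Bennett and Gilbert}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\T$ be the unit circle and let $A_\omega$ be the algebra of functions on $\T$ such that $\sum|\hat f(n)|\omega(n)<\infty$. For every even, monotone, doubling weight $\omega$ we construct a closed ideal of $A_\omega$ which is not an intersection of closed primary ideals. Thus Malliavin's theorem extends to all the algebras $A_s$ given by $\omega(n)=(1+|n|)^s$: their closed ideals are not determined by the zeros of the functions and of their derivatives. The examples show that the Beurling--Pollard exponent $s+\frac12$ is optimal.

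We then prove that the conjecture of Bennett and Gilbert, which Esterle disproved for $s=0$, fails in the analytic subalgebra $A_s^+$ for every $s>0$. We give an application to operators with polynomially bounded powers.
\end{abstract}

\section{Introduction}

We identify the unit circle $\T$ with $\mathbb R/\Z$ through $z=e(x)=e^{2\pi ix}$. A weight is a sequence $\omega\ge1$ on $\Z$ with $\omega(m+n)\le\omega(m)\omega(n)$. Its Beurling algebra is
$$
A_\omega=\Big\{f\in C(\T):\ \|f\|_\omega=\sum_{n\in\Z}|\hat f(n)|\,\omega(n)<\infty\Big\}.
$$
We consider only weights for which $A_\omega$ is regular. For a closed set $E\subset\T$, let $J_\omega(E)$ be the closure of the set of functions in $A_\omega$ that vanish near $E$. It is the smallest closed ideal with hull $E$. A closed ideal is primary if its hull is a single point.

For $0\le s\le t$ we write $A_{s,t}$ and $J_{s,t}(E)$ when $\omega(n)=(1+n)^s$ and $\omega(-n)=(1+n)^t$ for $n\ge0$. If $t=s$ we write $A_s$, $J_s(E)$ and $\|\cdot\|_s$. The functions of $A_s$ with $\hat f(n)=0$ for $n<0$ form the algebra $A_s^+$. We say that a weight satisfies condition $(D)$ if
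\begin{equation}
\omega(-n)=\omega(n)\le\omega(n+1),\qquad \omega(2n)\le C\omega(n)\qquad(n\ge0).\tag{$D$}
\end{equation}

Two formulas are the natural candidates for describing closed ideals. Let $I$ be a closed ideal of $A_\omega\subset A_s$, and let $h^j(I)$ be the set where all functions of $I$ vanish together with their first $j$ derivatives. The first formula is
\begin{equation}\label{W}
I=\big\{f\in A_\omega:\ f^{(j)}=0\text{ on }h^j(I),\ 0\le j\le[s]\big\}.
\end{equation}
It is modelled on Whitney's theorem for $C^k$ \cite{Whi}, and for $s<1$ it is spectral synthesis. Now let $I$ be a non-zero closed ideal of $A_s^+$. Let $S_I$ be the greatest common inner divisor of its elements and $I^{A_s}$ the closed ideal that it generates in $A_s$. The second formula, conjectured by Bennett and Gilbert \cite{BG}, is
\begin{equation}\label{BG}
I=I^{A_s}\cap S_IH^\infty .
\end{equation}
Its analogues hold in the disc algebra \cite{Rud} and in algebras of analytic functions with $C^k$ or little Lipschitz boundary values \cite{Kor,Mat}.

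Agrafeuil \cite{Agr} proved \eqref{W} for ideals with countable hull. His weights satisfy $\omega(n)=(1+n)^s$ for $n\ge0$, with $\omega(-n)/(1+n)^s$ non-decreasing and $\log\omega(-n)=o(\sqrt n)$. He deduced a description of the closed ideals of $A_s^+$ with countable hull and no inner factor; inner factors were treated with Zarrabi in \cite{AZ}. For $s=0$, formula \eqref{BG} holds when the hull is finite \cite{Kah2}, countable \cite{BG}, or contained in the triadic Cantor set \cite{ESZ}.

For $s=0$ both formulas fail in general, the first by Malliavin's theorem \cite{Mal} and the second by a theorem of Esterle \cite{Est}. Kahane \cite{Kah1} found functions without synthesis in $A_0$ in every H\"older class of order less than $\frac12$. These are the closest earlier results. Examples in $A_0$ say nothing about $s\ge\frac12$, because every function of $A_s$ then admits synthesis in $A_0$, by the Beurling--Pollard theorem \cite{Pol}. We know of no earlier counterexample to \eqref{W} for $s\ge\frac12$, and of none to \eqref{BG} for any $s>0$.

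\medskip
We show first (Theorem \ref{mall}) that \emph{for every weight satisfying $(D)$, some closed ideal of $A_\omega$ is not an intersection of closed primary ideals.} For $A_s$ the function that witnesses this can be taken to be $O(d(x,E)^b)$ for any given $b<s+\frac12$, which is optimal (Proposition \ref{BP}). If $s>0$ there is also a witness in $A_s^+$. Consequently \eqref{W} fails in every algebra considered in \cite{Agr} (Theorem \ref{asym}).

We then show (Theorem \ref{bg}) that \emph{for every $s>0$ there is a closed ideal $I$ of $A_s^+$, without inner factor, such that $I\ne I^{A_s}\cap A_s^+$.} The ideal is simply the closure of the smooth analytic functions that are flat on a suitable Carleson set. So no amount of polynomial smoothness restores either formula. We do not treat symmetric weights of faster than polynomial growth.

\medskip
We construct smooth functions $f_n$ and densities $S_n$ such that $\int f_nS_n$ stays close to $1$, while $f_n$ takes only two values near the support of $S_n$, namely $0$ and a small number $a_n$. A correction of height $a_n$ at frequency $\lambda$ costs at least $a_n\omega(\lambda)$. The scales therefore cannot be taken far apart, and each step must lose very little. We correct $f_n$ by a sum of three random functions with short periods. Apart from a harmless periodic factor, the change in $S_n$ involves only products of such functions, whose Fourier coefficients are much smaller.

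The contrast between sums and products is taken from Varopoulos's tensor algebras \cite{Var}. Shrinking a support by rapidly oscillating factors is the method of K\"orner \cite{Koe} and Kaufman \cite{Kau}. The use of a distribution controlled on only one side of its spectrum comes from \cite{Est}.

\section{Densities with prescribed supports}

For a distribution $S$ on $\T$ put $S[m]=\langle S,z^m\rangle$. Fix a smooth function $\psi$ supported in $(-\frac12,\frac12)$, with $0\le\psi\le1$ and $\psi=1$ on $[-\frac14,\frac14]$. Expressions such as $\psi(Nx-j)$ are understood to be $1$-periodized in $x$. If $\omega$ satisfies $(D)$, we put $\omega(x)=\omega([x])$ for $x\ge0$. There is then an \emph{exponent} $\alpha\ge0$ such that $\omega(Qx)\le CQ^\alpha\omega(x)$ for $Q,x\ge1$.

We need five elementary lemmas. In the first one it is essential that $q$ is only logarithmic in $R$.

\begin{lemma}\label{gadget}
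Let $r\ge1$ be an integer, $R=2^r$, $q=4r+6$ and $G=(\Z/q\Z)^3$, and let $\av$ denote the average over $G$. There are real functions $\nu^0$, $\nu^1$ and
$$\Phi(y)=u_1(y_1)+u_2(y_2)+u_3(y_3),\qquad |u_i|\le2,$$
on $G$ with the following properties, for $v=0,1$.

(i) $\nu^0$ is carried by $\{\Phi=0\}$, and $\nu^1$ by $\Omega=\{\Phi=1\}\cup\{\Phi=1-1/R\}$.

(ii) $\av(\nu^vg)=\av g$ whenever $g$ depends on one coordinate only.

(iii) $\av|\nu^v|\le19R$ and $\av\big(\nu^v(v-\Phi)\big)=v$.
\end{lemma}

\begin{proof}
Let $V=\{0\}\cup\{\pm2^{-j}:0\le j\le r\}$. List the $q$ triples
$$(1+t,-1,-t),\qquad(0,t,-t)\qquad(t\in V),$$
with repetitions, as $(u_1(c),u_2(c),u_3(c))$, $c\in\Z/q\Z$. Each triple has sum $0$. So we can take $\nu^0$ equal to $q^2$ on the diagonal of $G$ and to $0$ elsewhere. In particular $\av\Phi=0$.

Let $g(y)=\sum g_i(y_i)$ be real with $|g|\le1$ on $\Omega$. We claim that $|g(y)|\le19R$ for every $y\in G$. Each of $u_1-1$, $u_2$, $u_3$ has range $V$. In the $i$th coordinate choose one preimage of every point of $V$, with $y_i$ among the chosen ones, and regard $g_i$ as a function on $V$. Put $\tilde g_i=g_i-g_i(0)$. Then $|\sum g_i(0)|\le1$, and
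$$\Big|\sum\tilde g_i(t_i)\Big|\le2\qquad\text{whenever } t_1+t_2+t_3\in\{0,-1/R\}.$$
Let $M_j=\max_{i,\pm}|\tilde g_i(\pm2^j/R)|$. The permutations of $(-1/R,0,0)$ and $(t,-t,0)$ give $M_0\le4$. Those of $(t,t,-2t)$ give $M_{j+1}\le2M_j+2$. Hence $M_j\le6\cdot2^j$, and the claim follows.

By the Hahn--Banach theorem, the functional $g\mapsto\av g$ on these sums is represented by a measure on $\Omega$ of total variation at most $19R$. Its density is $\nu^1$. Finally, (ii) gives $\av\nu^v=1$ and $\av(\nu^v\Phi)=\av\Phi=0$.
\end{proof}

\begin{lemma}\label{outer}
There is an absolute constant $K\ge1$ with the following property. For every $M\ge1$ there is $\rho\in C^\infty(\T)$, supported in $[-\frac18,\frac18]$, such that
$$\hat\rho(0)=1,\qquad|\hat\rho(l)|\le1/M\quad(l<0),\qquad\|\rho^{(i)}\|_\infty\le C_iM^K\quad(i\ge0).$$
\end{lemma}

\begin{proof}
Fix a smooth real function $\phi$ of mean zero, equal to $-1$ outside $[-\frac1{16},\frac1{16}]$. Let $\tilde\phi$ be its conjugate function and put $O=\exp((\phi+i\tilde\phi)\log2M)$. Then $\hat O(0)=1$, $\hat O(l)=0$ for $l<0$, and $|O|=1/(2M)$ outside that arc. The Fourier coefficients of $\psi(4x)O(x)$ therefore differ from those of $O$ by at most $1/(2M)$. Divide this function by its mean, and take $K=1+\max\phi$.
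\end{proof}

\begin{lemma}\label{cheap}
Let $\omega$ satisfy $(D)$ with exponent $\alpha$, and let $2\le N\le\lambda$ be integers. Let $(y_j)_{0\le j<N}$ be bounded by $1$ and have period $p\le N$. For every $U\in C^\infty(\T)$,
$$\Big\|U(\lambda x)\sum_jy_j\psi(Nx-j)\Big\|_\omega\le C\,\omega(\lambda)\sqrt p\,(\log N)\,\|U\|_\alpha .$$
\end{lemma}

\begin{proof}
Write $y_j=\sum_{a<p}c_ae(aj/p)$, so that $\sum|c_a|\le\sqrt p$. Put $\tilde y(m)=N^{-1}\sum_jy_je(-mj/N)$. The usual bound for the Dirichlet kernel gives $\sum_{m\bmod N}|\tilde y(m)|\le C\sqrt p\log N$. The $m$th Fourier coefficient of $\sum y_j\psi(Nx-j)$ is $\tilde y(m)\hat\psi(m/N)$. To conclude, use the rapid decay of $\hat\psi$ and the inequality
$$\omega(m+l\lambda)\le C\omega(\lambda)(1+|m|/N)^\alpha(1+|l|)^\alpha.\qedhere$$
\end{proof}

\begin{lemma}\label{gap}
Let $T=\sum T_j$ be a finite sum of smooth functions with disjoint supports. Let $\nu_j\in C^\infty(\T)$ satisfy $|\nu_j|\le B$, let $\lambda\ge1$ and $k\ge2$ be integers, and put $T'(x)=\sum T_j(x)\nu_j(\lambda x)$. If $m'=m+l\lambda$ and $|m'|\le\lambda/2$, then
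$$\Big|T'[m]-\sum_j\hat\nu_j(l)T_j[m']\Big|\le B\,\|T^{(k)}\|_\infty\lambda^{-k}.$$
\end{lemma}

\begin{proof}
We have $T'[m]=\sum_{l'}\big(\sum_j\hat\nu_j(l')T_j\big)[m+l'\lambda]$. After $k$ integrations by parts, the term of index $l'\ne l$ is at most $B\|T^{(k)}\|_\infty\big(\pi\lambda(2|l'-l|-1)\big)^{-k}$. Sum over $l'$.
\end{proof}

\begin{lemma}\label{random}
Let $N$ be large. Let $\mathcal B$ be a family of at most $N^4$ sequences $(b_j)_{0\le j<N}$ with $|b_j|\le H/N$.

(a) If $1\le p\le N$, there are $\theta_j\in\mathbb R/\Z$, with period $p$ in $j$, such that
$$\Big|\sum_jb_je(l\theta_j)\Big|\le2Hp^{-1/2}\log N\qquad(b\in\mathcal B,\ 0<|l|\le N).$$

(b) If $G=(\Z/q\Z)^3$ with $q\le N$, there are $y(j)\in G$, each coordinate of which has period at most $\sqrt N$ in $j$, such that
$$\Big|\sum_jb_j\chi(y(j))\Big|\le4HN^{-1/2}\log^2N\qquad(b\in\mathcal B)$$
for every character $\chi$ of $G$ that is non-trivial on at least two factors.
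\end{lemma}

\begin{proof}
For independent centred complex variables with $|X_a|\le1$, Hoeffding's inequality gives $|\sum c_aX_a|\le\|c\|_2\log N$ outside an event of probability $4e^{-(\log N)^2/4}$. We may therefore impose polynomially many such inequalities at once.

For (a), take $\theta_0,\dots,\theta_{p-1}$ independent and uniform. Grouping the indices $j$ modulo $p$ gives $p$ coefficients, each at most $2H/p$.

For (b), let $P$ be the largest even integer with $P+1\le\sqrt N$. Give the three coordinates the pairwise coprime periods $p_1,p_2,p_3=P-1,P,P+1$, and independent uniform values. Suppose, say, that $\chi$ is non-trivial on the first two factors, and condition on the third coordinate. The sum has the form
$$\sum_{a<p_1}X_a\sum_{c<p_2}B_{ac}X'_c,$$
where $|B_{ac}|\le2H/(p_1p_2)$ by the Chinese remainder theorem. Apply Hoeffding's inequality to the inner sums and then to the outer one. This gives the bound $2H(p_1p_2)^{-1/2}\log^2N$, and $p_1p_2\ge N/4$.
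\end{proof}

\section{Construction of a function and a distribution}

Let $\omega$ satisfy $(D)$ with exponent $\alpha$. Fix $\gamma,\tau,\delta>0$ such that
\begin{equation}\label{par}
\delta<\tfrac14,\qquad2\alpha\delta\le\tau,\qquad\tfrac14+\tau+(\alpha+1)\delta<\gamma,\qquad(1+\delta)\gamma<\tfrac12 .
\end{equation}
Put
$$\omega_\tau(n)=\omega(n)(1+|n|)^\tau,\qquad\beta=\frac{\gamma-\alpha\delta}{1+2\delta}.$$
The number $\beta$ can be made as close to $\frac12$ as we wish. When $\omega(n)=(1+|n|)^s$ with $s>0$, we take $\alpha=s$ and put $\sigma=s(1+2\delta)$, so that $\sigma\le s+\tau$.

\begin{prop}\label{main}
Let $0<w\le\frac18$. For every large integer $N_0$ there are integers $N_n$ with $N_n^{1+\delta}\le N_{n+1}\le N_n^{1+3\delta/2}$, a closed set $E$, a real function $f\in A_{\omega_\tau}$ and a distribution $S\in A_{\omega_\tau}^*$ supported in $E$, such that:

(i) $d(N_nx,\Z)\le w$ for all $x\in E$ and $n\ge0$;

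(ii) $f\in J_\omega(\{x\})$ for every $x\in E$, and $|f(x)|\le Cd^\beta/\omega(1/d)$ when $d=d(x,E)>0$;

(iii) $\langle S,f\rangle\ne0$.

\noindent In addition we can require

(I) $S\in A_\omega^*$.

\noindent If $\omega(n)=(1+|n|)^s$ with $s>0$, we can require instead of (I)

(II) $S\in A_{s,\sigma}^*$ and $f\in J_s(E)$.
\end{prop}

\begin{proof}
\emph{Parameters.} Let $K_1=3K+2$, where $K$ comes from Lemma \ref{outer}. Choose $\eps>0$ with
\begin{equation}\label{eps}
(K_1+3)\eps<\tfrac12-(1+\delta)\gamma,\quad\text{and in case (II) also}\quad(K_1+3)\eps<s\delta/2 .
\end{equation}
Fix an integer $k\ge3(2\alpha+6)/\delta$ and put
$$\|g\|_{[\Lambda]}=\sum_{i=0}^k\frac{\|g^{(i)}\|_\infty}{i!\,\Lambda^i}.$$
This norm is submultiplicative and non-increasing in $\Lambda$. Fix a smooth function $\kappa\ge0$ of integral $1$, supported in $[-w,w]$. Below, $o(1)$ tends to $0$ as $N_n\to\infty$, at a rate depending only on these data. We take $N_0$ large enough for all the resulting inequalities.

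Let $a_0$ be a power of $2$ within a factor $2$ of $N_0^{-\gamma}/\omega(N_0)$. Given $N=N_n$ and $a_n$, put
$$\lambda=\lambda_n=\lceil N^{1+\delta}\rceil,\qquad\mu=\lceil N^{1+\delta/2}\rceil .$$
Let $a_{n+1}$ be a power of $2$ within a factor $2$ of $\lambda^{-\gamma}/\omega(\lambda)$. Write $R=a_n/a_{n+1}=2^r$ and $q=4r+6$, and put $N_{n+1}=q^3\lambda$. By induction, $r\ge1$, $q=O(\log N)$, and
$$a_n=N^{-\gamma+o(1)}/\omega(N),\qquad R\le N^{\delta(\alpha+\gamma)+o(1)}.$$

\emph{The induction.} Let $I_j=[(j-\frac14)/N,(j+\frac14)/N]$ for $0\le j<N$. We construct smooth functions $f_n$ and $S_n$, with $f_n$ real and the supports of the $S_n$ decreasing, such that:
\begin{itemize}
\item[(a)] $d(Nx,\Z)\le w$ on $\supp S_n$;
\item[(b)] on every $I_j$ that meets $\supp S_n$, the function $f_n$ is a constant $v(j)a_n$, with $v(j)\in\{0,1\}$;
\item[(c)] $D_n:=a_n\|S_n\|_{[N]}\le N^{K_1\eps}$.
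\end{itemize}
For the other arcs put $v(j)=0$. We start from $f_0=a_0$ and $S_0=a_0^{-1}\sum_j\kappa(N_0x-j)$, so that $\int f_0S_0=1$.

We pass from $S_n$ to an intermediate density $T$ (Step A), and then from $T$ to $S_{n+1}$ (Step B). Write $S_{n,j}$ and $T_j$ for the restrictions to $I_j$, and put $\Pi(T)=\sup_m|T[m]|$.

In each step we multiply the $j$th piece by $\nu_j(\Lambda x)$, where $\nu_j$ has mean $1$, and $\Lambda=\mu$ or $\Lambda=\lambda$ respectively. The functions $\nu_j$, and the norms $\|S_n\|_{[N]}$ and $\|T\|_{[\mu]}$, will be bounded by $N^{\alpha+1}$. The ratios $N/\mu$ and $\mu/\lambda$ are at most $N^{-\delta/3}$. By the choice of $k$, the error in Lemma \ref{gap} is $O(N^{-2})$. Hence in each step:
\begin{itemize}
\item the coefficients with $|m|<\Lambda/2$ change by $O(N^{-2})$;
\item those with $|m|\ge\Lambda/2$ are given, up to $O(N^{-2})$, by the sum in Lemma \ref{gap}, with $l\neq0$ of sign opposite to $m$.
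\end{itemize}

\emph{Step A.} In case (I), or if $D_n>N^\eps$, put $T=S_n$. Otherwise we say that the step is \emph{active}, and we proceed as follows. Take $\rho$ from Lemma \ref{outer} with $M=N^{3\eps}$, and put
$$p=\big[(N^\eps a_n\mu^s)^{-2}\big]=N^{2(\gamma-s\delta/2-\eps)+o(1)} .$$
Then $1\le p\le N$. Choose $\theta_j$ by Lemma \ref{random}(a), applied with $H=\|S_n\|_\infty$ to the sequences $b_j=\mathbf 1_{\{v(j)=v\}}S_{n,j}[m']$, where $v=0,1$ and $|m'|\le\mu/2$. Put
$$T(x)=\sum_jS_{n,j}(x)\,\rho\big(\mu x+\theta_j-v(j)/2\big).$$
We have $a_n\|T\|_{[\mu]}\le CN^\eps M^K$. So, whether the step is active or not,
\begin{equation}\label{Tnorm}
a_n\|T\|_{[\mu]}\le N^{K_1\eps}.
\end{equation}

In an active step $Hp^{-1/2}\le2N^{2\eps}\mu^s$. For $|m|\ge\mu/2$ this gives
$$|T[m]|\le C|\hat\rho(l)|\,N^{2\eps}\mu^s\log N+O(N^{-2}).$$
Here the case $|l|>N$ is absorbed in the error term, since $|\hat\rho(l)|\le CM^K|l|^{-k}$. If $m>0$, then $l<0$ and $|\hat\rho(l)|\le1/M$. In all cases $|\hat\rho(l)|\le CM^K$. By \eqref{eps},
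\begin{equation}\label{Acoef}
\begin{aligned}
|T[m]|&\le\mu^s&&(m\ge\mu/2),\\
|T[m]|&\le\mu^sN^{K_1\eps+o(1)}\le\min(\mu^\sigma,\lambda^sN^{-2\eps})&&(|m|\ge\mu/2).
\end{aligned}
\end{equation}
Thus, active or not, the step satisfies
\begin{equation}\label{API}
\Pi(T)\le\Pi(S_n)+\omega(\lambda)N^{-2\eps},\qquad\int f_nT=\int f_nS_n+O(N^{-2}).
\end{equation}
The second relation is Lemma \ref{gap} with $m=0$, together with (b).

An active step also brings $f_n$ close to the ideal of the new support. Fix $\Xi\in C^\infty(\T)$ equal to $0$ near $[-\frac18,\frac18]$ and to $1$ near $[\frac38,\frac58]$, and put
$$g_n(x)=a_n\sum_j\psi(Nx-j)\,\Xi(\mu x+\theta_j).$$
Expanding $\Xi$ in its Fourier series and using Lemma \ref{cheap}, we obtain
\begin{equation}\label{sep}
g_n=f_n\ \text{ near }\supp T,\qquad\|g_n\|_s\le Ca_n\mu^s\sqrt p\log N\le CN^{-\eps}\log N .
\end{equation}

\emph{Step B.} Take $G,\Phi,\nu^0,\nu^1$ from Lemma \ref{gadget}, and a bijection $\iota:G\to\{0,\dots,q^3-1\}$. Choose $y(j)\in G$ by Lemma \ref{random}(b), applied with $H=\|T\|_\infty$ to the sequences $\mathbf 1_{\{v(j)=v\}}T_j[m']$, where $v=0,1$ and $|m'|\le\lambda/2$. Define
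\begin{align*}
\nu_j(\xi)&=\sum_{g\in G}\nu^{v(j)}(y(j)+g)\,\kappa(q^3\xi-\iota(g)),\\
\Phi_j(\xi)&=\sum_{g\in G}\Phi(y(j)+g)\,\psi(q^3\xi-\iota(g)),\\
h(x)&=\sum_j\psi(Nx-j)\,\Phi_j(\lambda x),
\end{align*}
and put
$$S_{n+1}(x)=\sum_jT_j(x)\,\nu_j(\lambda x),\qquad f_{n+1}=f_n-a_nh .$$

Property (a) at the next stage is clear. Consider an arc of the next generation that meets $\supp S_{n+1}$. Since $w\le\frac18$, it lies in some $I_j$ that meets $\supp S_n$. It corresponds to an element $g\in G$ with $\nu^{v(j)}(y(j)+g)\ne0$. On this arc
$$f_{n+1}=a_n\big(v(j)-\Phi(y(j)+g)\big)\in\{0,a_{n+1}\}$$
by Lemma \ref{gadget}(i). This proves (b). Since $|\nu^v|\le19Rq^3$, we also have
\begin{equation}\label{D}
D_{n+1}\le Cq^3a_n\|T\|_{[\mu]}.
\end{equation}
With \eqref{Tnorm} and $N_{n+1}\ge N^{1+\delta}$, this gives (c).

Next,
$$f_{n+1}S_{n+1}=a_n\sum_jT_j(x)\,[\nu_j\cdot(v(j)-\Phi_j)](\lambda x).$$
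The function in brackets has mean $v(j)$ by Lemma \ref{gadget}(iii). Lemma \ref{gap} gives
\begin{equation}\label{pair}
\int f_{n+1}S_{n+1}=\int f_nT+O(N^{-2}).
\end{equation}

To estimate the correction, write
$$h(x)=\sum_{i=1}^3\sum_{c\in\Z/q\Z}U_{i,c}(\lambda x)\sum_{j:\,y_i(j)=c}\psi(Nx-j),$$
where $U_{i,c}(\xi)=\sum_gu_i(c+g_i)\psi(q^3\xi-\iota(g))$. The norms $\|U_{i,c}\|_{\alpha+\tau}$ are bounded by a fixed power of $q$, and the periods are at most $\sqrt N$. Lemma \ref{cheap}, applied to $\omega_\tau$, gives
\begin{equation}\label{cost}
\|a_nh\|_{\omega_\tau}\le a_n\omega(\lambda)\lambda^\tau N^{1/4+o(1)}\le N^{1/4+\tau+(\alpha+1)\delta-\gamma+o(1)}.
\end{equation}
The last exponent is negative by \eqref{par}. Note also that $|h|\le6$.

It remains to estimate the new coefficients. Let $X$ be the set of characters of $G$ that are non-trivial on at least two factors. By Lemma \ref{gadget}, $\nu^v-1$ is a linear combination of the characters in $X$, with coefficients at most $19R$. Therefore
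$$\hat\nu_j(l)=c_l+\sum_{\chi\in X}c^{v(j)}_{l,\chi}\,\chi(y(j)),\qquad|c_l|\le1,\quad|c^v_{l,\chi}|\le19R .$$
The number $c_l$ depends neither on $j$ nor on $v(j)$. Its contribution to the sum in Lemma \ref{gap} is thus $c_lT[m']$, which is at most $\Pi(T)$ in modulus. By the choice of the $y(j)$ and by \eqref{Tnorm}, the other terms contribute at most
$$Cq^3R\,\|T\|_\infty N^{-1/2}\log^2N\le\frac{N^{K_1\eps-1/2+o(1)}}{a_{n+1}}=\omega(\lambda)N^{(1+\delta)\gamma+K_1\eps-1/2+o(1)} .$$
By \eqref{eps} we conclude that
\begin{equation}\label{BPI}
\Pi(S_{n+1})\le\Pi(T)+\omega(\lambda)N^{-2\eps}.
\end{equation}

\emph{Passage to the limit.} From now on the constants may depend on $N_0$, but not on $n$. Since $\omega$ is non-decreasing, \eqref{API} and \eqref{BPI} give $\Pi(S_{n+1})\le C\omega(\lambda_n)$. So Step B replaces the coefficients with $|m|\ge\lambda_n/2$ by numbers that are $O(\omega(m))$, and it changes the others by $O(N_n^{-2})$.

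By \eqref{Acoef}, an active Step A replaces the coefficients with $m\ge\mu/2$ by numbers that are $O(m^s)$, and those with $m\le-\mu/2$ by numbers that are $O(|m|^\sigma)$. It changes the others by $O(N_n^{-2})$.

It follows that $S_n[m]$ converges for every $m$, and that $(S_n)$ is bounded in $A_\omega^*$ in case (I) and in $A_{s,\sigma}^*$ in case (II). Its weak$^*$ limit $S$ is supported in $E=\bigcap_n\supp S_n$, and (i) follows from (a).

By \eqref{cost}, $f_n$ converges in $A_{\omega_\tau}$ to a function $f$. Hence $\langle S,f\rangle=\lim\int f_nS_n$. By \eqref{API} and \eqref{pair} this limit is $1+O(N_0^{-2})$, with an implied constant independent of $N_0$. This proves (iii).

If $x\in E$, then $f_n-f_n(x)$ vanishes near $x$, and $f_n(x)\to0$. So $f\in J_\omega(\{x\})$. Suppose now that $1/(8N_{n+1})<d=d(x,E)\le1/(8N_n)$. Then $x$ lies in an arc $I_j$ that meets $\supp S_n$, so
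$$|f(x)|\le a_n+6\sum_{i\ge n}a_i\le13a_n .$$
Therefore $|f(x)|\,\omega(1/d)\le CN_n^{\alpha\delta-\gamma+o(1)}\le Cd^\beta$. This proves (ii).

Finally, consider case (II). If no Step A were active from some stage on, \eqref{D} would give $D_{n+1}\le CD_n\log^3N_n$. This would force $D_n\le N_n^\eps$ for large $n$, and the step would be active after all. So \eqref{sep} holds for infinitely many $n$. For these $n$ we have $f_n-g_n\in J_s(E)$, and $f_n-g_n\to f$ in $A_s$. Hence $f\in J_s(E)$.
\end{proof}

\section{Interpolation}

We now replace $f$ by an analytic function. The next statement shows that our sets are interpolating for $A_{s,\sigma}$ in the sense of \cite{Agr}, and even modulo the smallest ideal.

\begin{prop}\label{interp}
Let $s>0$, $0<\delta<1$ and $\sigma=s(1+2\delta)$. There is $w\in(0,\frac18]$ with the following property. Let $(N_n)$ be an increasing sequence of integers, with $N_0$ large and $N_{n+1}\le N_n^{1+3\delta/2}$. If $E$ is closed and $d(N_nx,\Z)\le w$ for all $x\in E$ and $n\ge0$, then
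$$A_{s,\sigma}=A_s^++J_{s,\sigma}(E).$$
\end{prop}

\begin{proof}
Put $\theta=s\delta/5$, and choose $w$ so that $(8\pi w)^\theta\le e^{-\sigma-1}$. Let $\chi$ be the periodization of $\psi(x/(8w))$. For $m\ge1$, let $N$ be the first $N_n\ge m$, and put $L=\lceil\theta\log N\rceil$. Define
$$P_m=z^{-m}\big(1-(1-z^N)^L\big),\qquad Q_m=z^{-m}(1-z^N)^L\chi(Nx).$$
Then $z^{-m}-P_m-Q_m$ is smooth and vanishes near $E$.

The function $P_m$ is a polynomial in $z$. Since $N\le N_0m^{1+3\delta/2}$,
$$\|P_m\|_s\le2^L(1+LN)^s\le CN^{s+\theta}\le C'm^\sigma .$$
On the support of $\chi$ we have $|1-z|\le8\pi w$. Fix an integer $i>\sigma+1$. Estimating the norm of $A_\sigma$ by that of $C^i$ gives
$$\|(1-z)^L\chi\|_\sigma\le C_wL^i(8\pi w)^L\le C_wL^iN^{-\sigma-1}.$$
Hence, if $N_0$ is large,
$$\|Q_m\|_\sigma\le(1+m)^\sigma N^\sigma\|(1-z)^L\chi\|_\sigma\le\tfrac12(1+m)^\sigma .$$

Now let $f\in A_{s,\sigma}$. Modulo $J_{s,\sigma}(E)$, it is the sum of
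$$\sum_{m\ge0}\hat f(m)z^m+\sum_{m\ge1}\hat f(-m)P_m\qquad\text{and}\qquad\sum_{m\ge1}\hat f(-m)Q_m .$$
The first function belongs to $A_s^+$ and has norm $O(\|f\|_{s,\sigma})$. The second has norm at most $\frac12\|f\|_{s,\sigma}$ in $A_{s,\sigma}$. Iterating proves the proposition.
\end{proof}

\section{Closed ideals of $A_\omega$ and of $A_s^+$}

\begin{theo}\label{mall}
Let $\omega$ be a weight satisfying $(D)$, and let $b<\frac12$. There are a closed set $E$ and a real function $f\in A_\omega\setminus J_\omega(E)$ that belongs to every closed primary ideal containing $J_\omega(E)$. Moreover,
$$|f(x)|\le C\,d(x,E)^b/\omega\big(1/d(x,E)\big)\qquad(x\notin E).$$
\end{theo}

\begin{proof}
Choose the parameters in \eqref{par} so that $\beta\ge b$, and apply Proposition \ref{main} in case (I). The functional $S$ is continuous on $A_\omega$ and annihilates $J_\omega(E)$, but not $f$. A closed primary ideal containing $J_\omega(E)$ has hull $\{x\}$ for some $x\in E$. It therefore contains $J_\omega(\{x\})$, and hence $f$.
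\end{proof}

In particular, spectral synthesis fails in $A_s$ for all $0\le s<1$, and \eqref{W} fails in $A_s$ for all $s\ge0$. The next theorem covers the dissymmetric weights of \cite{Agr}.

\begin{theo}\label{asym}
Let $s>0$. There are a closed set $E$ and a function $F\in A_s^+\setminus J_s(E)$ such that $F^{(j)}=0$ on $E$ for $0\le j\le[s]$. Consequently \eqref{W} fails for $I=J_\omega(E)$ whenever $A_\omega$ is regular and $\omega(-n)\ge\omega(n)=(1+n)^s$ for $n\ge0$.
\end{theo}

\begin{proof}
Apply Proposition \ref{main} in case (I) to the weight $(1+|n|)^s$, with $w$ given by Proposition \ref{interp}. Since $f\in A_{s+\tau}\subset A_{s,\sigma}$, there is $F\in A_s^+$ with
$$F-f\in J_{s,\sigma}(E)\subset J_s(E).$$
Then $F\notin J_s(E)$. Also $F\in J_s(\{x\})$ for every $x\in E$, so its derivatives of order at most $[s]$ vanish on $E$.

For a weight $\omega$ as in the statement, we have $F\in A_\omega$ and $J_\omega(E)\subset J_s(E)$, while $h^j(J_\omega(E))=E$ for $0\le j\le[s]$. So $F$ belongs to the right side of \eqref{W} and not to the left.
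\end{proof}

We turn to $A_s^+$. Let $I_\infty^+(E)$ be the set of functions, analytic in the disc and of class $C^\infty$ on its closure, that vanish on $E$ with all their derivatives. We use the following theorem of Taylor and Williams \cite{TW}. If $E$ is a Carleson set, that is, if $\int\log d(x,E)\,dx>-\infty$, then $I_\infty^+(E)$ contains an outer function whose zero set in the closed disc is exactly $E$.

\begin{theo}\label{bg}
For every $s>0$ there is a Carleson set $E$ such that the closure $I$ of $I_\infty^+(E)$ in $A_s^+$ is a closed ideal with $S_I=1$ and
$$I\ne I^{A_s}\cap S_IH^\infty .$$
\end{theo}

\begin{proof}
Apply Proposition \ref{main} in case (II), with $w$ given by Proposition \ref{interp}. Choose $F\in A_s^+$ with $F-f\in J_{s,\sigma}(E)$. The functional $S$ is continuous on $A_{s,\sigma}$ and supported in $E$. Hence
\begin{equation}\label{F}
\langle S,F\rangle=\langle S,f\rangle\ne0,\qquad F\in J_s(E).
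\end{equation}
In particular, $F$ is a non-zero H\"older continuous analytic function that vanishes on $E$. Since $\log|F|$ is integrable, $E$ is a Carleson set.

The space $I$ is closed and invariant under multiplication by $z$, so it is an ideal. By the theorem of Taylor and Williams, $S_I=1$ and $I^{A_s}$ has hull $E$. Thus
$$F\in J_s(E)\cap A_s^+\subset I^{A_s}\cap S_IH^\infty .$$
On the other hand, a distribution supported in $E$ annihilates every smooth function that is flat on $E$. Since $S$ is continuous on $A_s^+$, it annihilates $I$. By \eqref{F}, $F\notin I$.
\end{proof}

\section{Operators with uncountable spectrum}

Let $T$ be an invertible operator on a Banach space, with $\|T^n\|=O(n^s)$ and $\log\|T^{-n}\|=o(\sqrt n)$. If $\Sp T$ is countable, then $F(T)=0$ for every $F\in A_s^+$ that vanishes on $\Sp T$ with its first $[s]$ derivatives \cite{Agr}. Without countability this fails under much stronger hypotheses.

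\begin{theo}
Let $0<s<t$.

1) There are an invertible operator $T$ with $\|T^n\|\le(1+|n|)^s$ for all $n\in\Z$, and a function $F\in A_s^+$ vanishing on $\Sp T$ with its first $[s]$ derivatives, such that $F(T)\ne0$.

2) There are an invertible operator $T$ with $\|T^n\|\le(1+n)^s$ and $\|T^{-n}\|\le(1+n)^t$ for $n\ge0$, and a function $F\in A_s^+\cap J_s(\Sp T)$, such that $F(T)\ne0$.
\end{theo}

\begin{proof}
For 1), let $T$ be multiplication by $z$ on $A_s/J_s(E)$, with $E$ and $F$ from Theorem \ref{asym}. For 2), take $\delta$ so small that $\sigma\le t$, and let $T$ be multiplication by $z$ on $A_{s,\sigma}/J_{s,\sigma}(E)$, with $E$ and $F$ as in \eqref{F}. In both cases $\Sp T=E$, and $F(T)1$ is the class of $F$, which is not zero.
\end{proof}

We conclude by checking that the exponent in Theorem \ref{mall} cannot be improved. The proof is the classical Beurling--Pollard argument \cite{Pol}.

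\begin{prop}\label{BP}
Let $\omega$ satisfy $(D)$, and let $f\in A_\omega$ vanish on a closed set $E$. If $|f(x)|\le Cd^{1/2}/\omega(1/d)$ whenever $d=d(x,E)>0$, then $f\in J_\omega(E)$.
\end{prop}

\begin{proof}
Let $S\in A_\omega^*$ annihilate $J_\omega(E)$, so that $S$ is supported in $E$. Let $\kappa$ be smooth, of integral $1$ and supported in $[-1,1]$, and put $\kappa_\eta(x)=\eta^{-1}\kappa(x/\eta)$. By Parseval's formula and $(D)$,
$$\|S*\kappa_\eta\|_{L^2}\le C\eta^{-1/2}\omega(1/\eta).$$
The function $S*\kappa_\eta$ is supported within distance $\eta$ of $E$. The Cauchy--Schwarz inequality therefore gives
$$|\langle S*\kappa_\eta,f\rangle|\le C\,\big|\{x:0<d(x,E)\le\eta\}\big|^{1/2}.$$
As $\eta\to0$, the right side tends to $0$ and the left side tends to $|\langle S,f\rangle|$. Hence $f\in J_\omega(E)$ by the Hahn--Banach theorem.
\end{proof}

\end{document}
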